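# Similarity preserving noncommutative maps are inner: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamovich proved that a noncommutative biholomorphism of the similarity envelope of an operator space ball that preserves the orbits of irreducible points is conjugation by an invertible noncommutative function. We give a short proof using only linear algebra and first derivatives. We write down the conjugating function and verify the formula by comparing one coefficient in a trace identity. The proof needs neither bijectivity of the map nor any convexity or connectedness of the domain. We also recover the theorem that quasi-inner automorphisms of the free semigroup algebra are inner, and we compute their norms.

## 1. Introduction

Fix $d\ge 2$. An *NC open set* is a disjoint union $\Omega=\bigsqcup_{n\ge1}\Omega_n$ of open sets $\Omega_n\subseteq M_n(\mathbb C)^d$ that is closed under direct sums. An *NC function* on $\Omega$ maps each $\Omega_n$ to $M_n(\mathbb C)$ and respects direct sums and similarities. Equivalently [KV, Chapter 2], it respects intertwinings: for $X,X'\in\Omega$ and every rectangular matrix $T$,

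$$
TX_j=X_j'T\ \text{ for all } j\quad\Longrightarrow\quad Tf(X)=f(X')T .
$$

An NC function is *analytic* if it is holomorphic on each $\Omega_n$, and *invertible* if all its values are invertible. Sums, products and pointwise inverses of analytic NC functions are analytic NC functions. A point $X\in\Omega_n$ is *irreducible* if $X_1,\dots,X_d$ generate $M_n(\mathbb C)$ as a unital algebra.

### Previous results

Let $\mathbf B_{\mathcal E}$ be the open NC unit ball of an operator space structure $\mathcal E$ on $\mathbb C^d$. Its similarity envelope $\widetilde{\mathbf B_{\mathcal E}}$ consists of all tuples jointly similar to a point of $\mathbf B_{\mathcal E}$.

For the row ball, Salomon, Shalit and Shamovich [SSS2, Theorem 4.15] proved a version of Cartan's uniqueness theorem. It says that an analytic NC self-map of the envelope that fixes $0$, with derivative the identity there, preserves the similarity orbits of irreducible points. Shamovich then described the biholomorphisms that preserve these orbits.

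**Theorem A** [Sh]. *Let $\varphi$ be an NC analytic biholomorphism of $\widetilde{\mathbf B_{\mathcal E}}$ that preserves the similarity orbits of irreducible points. Then there is an invertible analytic NC function $G$ with $\varphi(X)=G(X)^{-1}XG(X)$ for all $X\in\widetilde{\mathbf B_{\mathcal E}}$.*

The proof in [Sh] is, to our knowledge, the only previous one. On each level $n\ge3$ it lifts a $\mathrm{PGL}_n$-valued function to $\mathrm{GL}_n$ by showing that a sheaf cohomology group vanishes. This uses orbit convexity and Stein quotients, Cartan's Theorem B, the Le Bruyn–Procesi and Hochster–Roberts theorems, local cohomology, and a computation of homotopy groups. A cocycle argument then makes the lifts compatible with direct sums, and levels $1$ and $2$ are treated separately.

### What is new

We prove the following stronger statement without any of those tools.

**Theorem 1.** *Let $\Omega$ be an NC open set containing a scalar point $o\in\Omega_1$. Let $\varphi=(\varphi_1,\dots,\varphi_d)$ be a tuple of analytic NC functions on $\Omega$. The following are equivalent.*

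- **(a)** *$\varphi(X)$ is jointly similar to $X$ for every irreducible $X\in\Omega$.*
- **(b)** *$\operatorname{tr}p(\varphi(X))=\operatorname{tr}p(X)$ for all $X\in\Omega$ and all $p\in\mathbb C\langle z_1,\dots,z_d\rangle$.*
- **(c)** *There is an invertible analytic NC function $G$ on $\Omega$, with $G(o)=1$, such that $\varphi(X)=G(X)^{-1}XG(X)$ for all $X\in\Omega$.*

*The function $G$ in (c) is unique.*

Theorem A follows from (a)⇒(c) with $\Omega=\widetilde{\mathbf B_{\mathcal E}}$ and $o=0$. Theorem 1 does not assume that $\varphi$ is injective or that it maps $\Omega$ into itself, and the levels of $\Omega$ may have any topology. Its proof also gives an explicit formula for $G$, namely (1) below.

Sections 2 and 3 contain the whole proof. Section 4 treats the application to the free semigroup algebra and is not needed for Theorem A.

## 2. Two standard facts

**Lemma 2.** *The irreducible points are dense in $M_n(\mathbb C)^d$.*

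*Proof.* Perturb $X_1$ to have distinct eigenvalues. Then perturb $X_2$ to have no zero entry in an eigenbasis of $X_1$. In that basis the diagonal matrix units $E_{ii}$ are polynomials in $X_1$, and $E_{ii}X_2E_{kk}$ is a nonzero multiple of $E_{ik}$. ∎

Suppose that $0\in\Omega_1$. Given $X\in\Omega_n$, a column vector $\xi$ and a row vector $\eta$ of length $n$, define a curve $Z=Z(t)$ by

$$
Z_1=\begin{pmatrix}X_1&t\xi\\ t\eta&0\end{pmatrix},\qquad
Z_j=\begin{pmatrix}X_j&0\\0&0\end{pmatrix}\quad(j\ge2).
$$

Since $Z(0)=X\oplus0$, the curve lies in $\Omega_{n+1}$ for small $t$. The next lemma is a special case of the Taylor–Kaliuzhnyi-Verbovetskyi–Vinnikov difference-differential calculus [KV].

**Lemma 3.** *For every analytic NC function $f$ on $\Omega$ there are analytic NC functions $A,B$ on $\Omega$ such that, for all $X,\xi,\eta$,*

$$
f(Z(t))=\begin{pmatrix}f(X)&tA(X)\xi\\ t\eta B(X)&f(0)\end{pmatrix}+O(t^2).
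$$

*Proof.* The derivative of $f(Z(t))$ at $t=0$ is linear in $(\xi,\eta)$ and holomorphic in $X$. We may therefore treat the cases $\eta=0$ and $\xi=0$ separately.

Let $\eta=0$. The matrices $\binom I0$ and $(0\ \ 1)$ intertwine $Z(t)$ with $X$ and with $0$, respectively. Hence $f(Z(t))$ is block upper triangular, with diagonal blocks $f(X)$ and $f(0)$. Its derivative at $t=0$ has only an upper right block, which we write as $A(X)\xi$, with $A$ holomorphic.

If $TX=X'T$, then $T\oplus1$ intertwines the curves of $(X,\xi)$ and $(X',T\xi)$. Thus $TA(X)\xi=A(X')T\xi$ for all $\xi$, so $A$ is an NC function. The case $\xi=0$ is symmetric. ∎

## 3. Proof of Theorem 1

Clearly (c) implies (a). By Lemma 2 and continuity, (a) implies (b).

Assume (b). Taking $p=z_j$ shows that $\varphi$ fixes every scalar point. Taking $p=z_2^k$ for all $k$ shows that $\varphi_2(X)$ and $X_2$ have the same characteristic polynomial. For $y=(y_1,\dots,y_d)\in\Omega_1$, define the NC open set

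$$
U_y=\{X\in\Omega:\ X_2-y_2I\text{ is invertible}\}.
$$

### Step 1. A conjugating function on $U_y$

Replacing $\Omega$ by $\Omega-y$ and $\varphi$ by $X\mapsto\varphi(X+y)-y$ preserves (b), so we may assume $y=0$. Let $A_j,B_j$ be the functions that Lemma 3 attaches to $\varphi_j$. Since $\varphi_2$ is invertible on $U_0$, the formulas

$$
\boxed{\,G=B_1-B_2\,\varphi_2^{-1}\varphi_1,\qquad H=A_1-\varphi_1\varphi_2^{-1}A_2\,}\tag{1}
$$

define analytic NC functions on $U_0$. We claim that

$$
G(X)\,p(\varphi(X))\,H(X)=p(X)\qquad\text{for all }X\in U_0\text{ and all polynomials }p.\tag{2}
$$

Given (2), the choice $p=1$ yields $H=G^{-1}$. The choice $p=z_j$ then yields $\varphi_j(X)=G(X)^{-1}X_jG(X)$.

To prove (2), fix $X,\xi,\eta$ and put $Y=\varphi(X)$ and $W=\varphi(Z(t))$. We drop the argument $X$ from $A_j,B_j,G,H$, and we write $\equiv$ for equality up to $O(t^2)$. Lemma 3 gives

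$$
W_j\equiv\begin{pmatrix}Y_j&tA_j\xi\\ t\eta B_j&0\end{pmatrix},
\qquad\text{hence}\qquad
W_2^k\equiv\begin{pmatrix}Y_2^k&tY_2^{k-1}A_2\xi\\ t\eta B_2Y_2^{k-1}&0\end{pmatrix}\quad(k\ge1).\tag{3}
$$

Let $\pi(s)=1+\sum_{k\ge1}c_ks^k$ be the common characteristic polynomial of the invertible matrices $X_2$ and $Y_2$, scaled to have constant term $1$. By the Cayley–Hamilton theorem $\pi(Y_2)=0$, that is, $\sum_{k\ge1}c_kY_2^{k-1}=-Y_2^{-1}$. Therefore

$$
\pi(W_2)\equiv\begin{pmatrix}0&-tY_2^{-1}A_2\xi\\ -t\eta B_2Y_2^{-1}&1\end{pmatrix}.
$$

Multiplying by $W_1$ on either side produces the two expressions in (1):

$$
\pi(W_2)W_1\equiv t\begin{pmatrix}0&0\\ \eta G&0\end{pmatrix},\qquad
W_1\pi(W_2)\equiv t\begin{pmatrix}0&H\xi\\0&0\end{pmatrix}.
$$

Now consider the polynomial

$$
q=\pi(z_2)\,z_1\;p\;z_1\,\pi(z_2),
$$

which does not depend on $t$. Since $p(W)=\bigl(p(Y)\oplus p(0)\bigr)+O(t)$, we obtain

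$$
\operatorname{tr}q(W)=t^2\,\eta\,G\,p(Y)\,H\,\xi+O(t^3).
$$

The curve $Z$ itself has the form (3), with $X$ in place of $Y$, with $A_1=B_1=I$, and with $A_j=B_j=0$ for $j\ge2$. Since $\pi(X_2)=0$, the same computation gives

$$
\operatorname{tr}q(Z)=t^2\,\eta\,p(X)\,\xi+O(t^3).
$$

By (b), the two traces are equal for all small $t$. Their coefficients of $t^2$ therefore agree for all $\xi$ and $\eta$, which proves (2).

Undoing the translation, we have for each $y\in\Omega_1$ an invertible analytic NC function $G_y$ on $U_y$ with $\varphi(X)=G_y(X)^{-1}XG_y(X)$.

### Step 2. The functions $G_y$ agree after scaling

Use only those $y\in\Omega_1$ with $y_2\ne o_2$, so that $o\in U_y$. Multiply each $G_y$ by a constant so that $G_y(o)=1$.

For two such points $y,y'$, put $F=G_yG_{y'}^{-1}$ on the NC open set $U_y\cap U_{y'}$. The matrix $F(X)$ commutes with every $X_j$. It is therefore scalar when $X$ is irreducible, and hence for every $X$ by Lemma 2. In particular

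$$
F(X\oplus o)=F(X)\oplus1
$$

is scalar, which forces $F(X)=I$. Thus $G_y=G_{y'}$ on $U_y\cap U_{y'}$.

Since $\Omega_1$ is open, $y_2$ takes infinitely many values, whereas a matrix has finitely many eigenvalues. So any two points of $\Omega$ lie in a common $U_y$. Consequently the $G_y$ define a single invertible holomorphic function $G$ on $\Omega$, and $G$ respects intertwinings. This proves (c). The argument with $F$, applied on $\Omega$ to two functions as in (c), proves uniqueness. ∎

## 4. Quasi-inner automorphisms

For formal series $f=\sum_wf_ww$, indexed by the words in $z_1,\dots,z_d$, let $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ denote the $\ell^2$ norm and inner product of the coefficients. The pairing $\langle f,q\rangle$ makes sense for every series $f$ when $q$ is a polynomial. Let $\mathfrak B_d=\{X:\sum_jX_jX_j^*<I\}$ be the row ball. We use two standard facts.

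- Every analytic NC function $f$ on $\mathfrak B_d$ has a unique expansion $f(X)=\sum_{k\ge0}\sum_{|w|=k}f_w\,w(X)$. Products of functions correspond to products of series [KV, Chapter 7].
- The free semigroup algebra $\mathbb H^\infty_d$ consists of the series that act boundedly on $\ell^2$ by left multiplication, with the operator norm $\|\cdot\|$. Each such series is the expansion of an analytic NC function on $\mathfrak B_d$ [DP2], [Po], [SSS1, Theorem 3.1].

Following Davidson and Pitts [DP1], an automorphism $\Phi$ of $\mathbb H_d^\infty$ is *quasi-inner* if it induces the identity on the scalar ball. That is, $\Phi(f)(y)=f(y)$ for all $f$ and all scalar points $y\in\mathfrak B_d$.

**Theorem 4.** *Every quasi-inner automorphism has the form $\Phi(f)=G^{-1}fG$ with $G,G^{-1}\in\mathbb H^\infty_d$. Moreover, $\|\Phi\|=\|G\|\,\|G^{-1}\|$.*

The first assertion is [Sh, Theorem B]. We verify condition (b) directly by Cartan's iteration argument, which replaces the appeal to [SSS2] made there. The use of the words $z_1^mz_2$ to prove boundedness is taken from [Sh, Section 5], and we refine it to obtain the norm formula.

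*Proof.* **Traces.** Let $J_N\subseteq\mathbb H_d^\infty$ be the ideal of series with no terms of degree less than $N$. Each $f\in J_N$ can be written as $\sum_{|w|=N}wf^{(w)}$. For polynomials $p$ we have $\|fp\|_2^2=\sum_w\|f^{(w)}p\|_2^2$, so each $f^{(w)}$ lies in $\mathbb H_d^\infty$. Hence $J_N=\sum_{|w|=N}w\,\mathbb H^\infty_d$.

Put $\varphi_j=\Phi(z_j)$. Since $\varphi_j-z_j$ vanishes at scalar points, it lies in $J_2$. Thus $\Phi(w)\in w+J_{|w|+1}$ for every word $w$. It follows that $\Phi(J_N)\subseteq J_N$, and then that $(\Phi-\mathrm{id})J_N\subseteq J_{N+1}$. By the binomial formula, each coefficient of $\Phi^k(f)$ is a polynomial in $k$.

Fix a polynomial $p$ and a point $X\in\mathfrak B_d$ of size $n$. Set

$$
h_k(t)=\operatorname{tr}\Phi^k(p)(tX),\qquad |t|\le1 .
$$

The map $f\mapsto\Phi^k(f)(tX)$ is a unital homomorphism. So the eigenvalues of $\Phi^k(p)(tX)$ lie in the spectrum of $p$ in $\mathbb H_d^\infty$, and $|h_k|\le n\|p\|$. By Cauchy's estimates, each Taylor coefficient of $h_k$ is a bounded polynomial in $k$, and is therefore constant. In particular $h_1(1)=h_0(1)$, which is condition (b) for $\varphi$ on $\mathfrak B_d$.

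**Conjugation.** Theorem 1 gives a series $G$ with constant term $1$ such that $\Phi(f)=G^{-1}fG$ for all polynomials $f$. Both sides send $J_N$ to series with no terms of degree less than $N$, so the identity holds for all $f\in\mathbb H_d^\infty$. Each coefficient of $\Phi(f)$ is then a finite linear combination of coefficients of $f$. By the closed graph theorem, $\Phi$ is bounded.

**Norms.** Let $a,b,p,q$ be nonzero polynomials. Choose $m\ge\max(\deg a,\ \deg b+\deg q)$ and put $w=z_1^mz_2$. In a word $\beta w\gamma$ with $|\beta|\le m$, the first $z_2$ after position $m$ is at position $|\beta|+m+1$. Such a word therefore determines $\beta$ and $\gamma$. Consequently

$$
\|aw\|=\|a\|_2,\qquad \|bwq\|_2=\|b\|_2\|q\|_2,\qquad
\langle uwv,\,bwq\rangle=\langle u,b\rangle\langle v,q\rangle
$$

for all formal series $u,v$. Taking $u=G^{-1}a$ and $v=Gp$ gives

$$
|\langle G^{-1}a,b\rangle|\,|\langle Gp,q\rangle|
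=|\langle\Phi(aw)p,\,bwq\rangle|
\le\|\Phi\|\,\|a\|_2\|b\|_2\|p\|_2\|q\|_2 .
$$

The choice $a=b=1$ shows that $G\in\mathbb H_d^\infty$, and the choice $p=q=1$ shows that $G^{-1}\in\mathbb H_d^\infty$. Taking the supremum over all four polynomials gives $\|G^{-1}\|\,\|G\|\le\|\Phi\|$. The reverse inequality is immediate. ∎
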